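\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}\ }{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\frag}{\operatorname{frag}}
\newcommand{\orb}{\operatorname{orb}}

\begin{document}
\title{Sharp connectivity bounds for unlabelled\\ bridge-addable graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph class is bridge-addable if joining two components by an edge never takes a graph out of the class. A uniformly random unlabelled forest on $n$ vertices is connected with probability tending to $\tau\approx 0.5228$. McDiarmid (2020) conjectured that, for a random unlabelled graph from any decomposable bridge-addable class, the probability of being connected is at least $\tau+o(1)$, and the expected number of vertices outside a largest component is bounded.

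We prove the sharp bound $\tau+o(1)$ for every proper minor-closed bridge-addable class, decomposable or not. We also show that in an arbitrary bridge-addable class it can fail only through large components with a highly symmetric core. The conjecture on the number of vertices outside a largest component is false: the expectation can be nearly linear in $n$.
\end{abstract}

\section{Introduction}\label{sec.intro}

A class $\cA$ of graphs is \emph{bridge-addable} if it is closed under adding an edge between two components. It is \emph{bridge-alterable} if it is also closed under deleting bridges, and \emph{decomposable} if a graph belongs to $\cA$ exactly when all its components do. Forests and planar graphs have all three properties. The graphs embeddable in a fixed surface have the first two.

For labelled graphs, connectivity in such classes is well understood. McDiarmid, Steger and Welsh~\cite{msw05,msw06} showed that a uniformly random $n$-vertex graph from a bridge-addable class is connected with probability at least $e^{-1}$. They conjectured the bound $e^{-1/2}+o(1)$, which is attained by forests. This was proved for bridge-alterable classes in~\cite{amr,kp}, and in general by Chapuy and Perarnau~\cite{cp}. McDiarmid~\cite{alt} gave a short proof for bridge-alterable classes. He fixes the part of the graph that is unaffected by adding bridges, and uses convexity to compare the remaining weighted forests with ordinary forests.

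From now on graphs are \emph{unlabelled}, that is, they are counted up to isomorphism. Let $\cA_n$ be the set of $n$-vertex graphs in $\cA$, and $\cC_n$ the set of connected ones. We write $R_n\in_u\cA$ when $R_n$ is uniform on $\cA_n$, and consider only those $n$ for which $\cA_n$ is non-empty. For the class of forests,
\begin{equation}\label{eqn.tau}
 \pr(R_n\mbox{ is connected})\to\tau\approx 0.5228\quad\mbox{as } n\to\infty;
\end{equation}
see~\cite{ps,bdk}. Let $|G|$ be the number of vertices of $G$, and let $\frag(G)$ be the number left after removing a largest component. The next two conjectures are Conjectures~2 and~3 of McDiarmid~\cite{unl}. (There too $\tau$ is defined as the limit in~\eqref{eqn.tau}, though a different numerical value is quoted.)

\begin{conjecture}\label{conj.tau}
If $\cA$ is bridge-addable and decomposable, and $R_n\in_u\cA$, then
\begin{equation}\label{eqn.main}
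 \liminf_{n\to\infty}\pr(R_n\mbox{ is connected})\ge\tau.
\end{equation}
\end{conjecture}

\begin{conjecture}\label{conj.frag}
If $\cA$ is bridge-addable and decomposable, and $R_n\in_u\cA$, then $\E[\frag(R_n)]$ is bounded.
\end{conjecture}

\noindent
Conjecture~4 of~\cite{unl} asks further for a bound on $\limsup_n\E[\frag(R_n)]$ that does not depend on $\cA$.

The lower bound on the probability of being connected proved in~\cite{unl} is $1/(2n)$. For subcritical classes, such as series-parallel graphs, the limiting probability can be expressed through generating functions~\cite{dfkkr,stufler}. The general labelled arguments do not carry over, since one new bridge can change the automorphism group drastically. Our first result gives the conjectured constant for all bridge-addable proper minor-closed classes. By~\eqref{eqn.tau} it is best possible.

\begin{theorem}\label{thm.minor}
Let $\cA$ be bridge-addable and closed under deleting edges, and suppose that for some $h$ no graph in $\cA$ has a $K_h$ minor. Then~\eqref{eqn.main} holds for $R_n\in_u\cA$.
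\end{theorem}

We deduce this from an inequality for all bridge-addable classes. A \emph{side} of a connected graph $X$ is a component of $X-e$, where $e$ is a bridge; it is rooted at its end of $e$. For $s<|X|/2$, the \emph{$s$-core} of $X$ is obtained by deleting all sides with at most $s$ vertices. Let $\orb(X)$ be the number of orbits of the automorphism group of $X$ on its vertices. Call a connected graph on $u$ vertices \emph{exceptional} if $u<100$, or if for some integer $s$ with $\log^2u\le s\le2\log^2u$ its $s$-core $B$ has $\orb(B)<\log^2u$. Logarithms are natural.

\begin{theorem}\label{thm.gen}
Fix a positive integer $K$. Uniformly over all bridge-addable classes $\cA$, for $R_n\in_u\cA$,
\begin{multline*}
 \pr(R_n\mbox{ is connected})\\
 \ge\tau\,\pr(R_n\mbox{ has no exceptional component of order at least }K)-o(1).
\end{multline*}
\end{theorem}

\noindent
For decomposable classes this has the following consequence.

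\begin{theorem}\label{thm.dec}
Conjecture~\ref{conj.tau} holds for every class in which the proportion of exceptional graphs in $\cC_n$ tends to $0$.
\end{theorem}

\noindent
We do not settle Conjecture~\ref{conj.tau} for the remaining classes, which are discussed in the last section. Highly symmetric graphs can indeed dominate a class, and we use this to refute Conjecture~\ref{conj.frag}, and with it Conjecture~4 of~\cite{unl}.

\begin{theorem}\label{thm.frag}
Let $\xi(n)\to\infty$, however slowly. There is a decomposable bridge-alterable class $\cA$, containing all forests, such that $R_n\in_u\cA$ satisfies $\E[\frag(R_n)]\ge n/\xi(n)$ for infinitely many $n$.
\end{theorem}

The proof of Theorem~\ref{thm.gen} has some resemblance to that in~\cite{alt}. The core is the part that we keep fixed, and a convexity argument compares the weights that arise with those for forests. To obtain these weights we adapt the local double counting of Chapuy and Perarnau~\cite{cp}, from whom we also take the use of supermultiplicative weights together with a dissymmetry inequality. Two things are new here. We need a rule for adding bridges that is insensitive to symmetries of the core, and we must compare all the power sums of the weights, where the labelled problem involves only the first.

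\section{Proof of Theorem~\ref{thm.gen}}\label{sec.gen}

Let $\cU$ be the set of connected graphs and $\cU^\bullet$ the set of vertex-rooted connected graphs, so that $U\in\cU$ has $\orb(U)$ rootings. The \emph{pieces} of a graph are the components left when all bridges are deleted. The pieces and bridges of a connected graph form a tree. A component of a graph is \emph{lesser} if some other component is at least as large. The proof rests on three lemmas.

\begin{lemma}\label{lem.compare}
Let $\omega:\cU\to[0,\infty)$ satisfy $\omega(U)\ge\omega(U')\omega(U'')$ whenever $U$ is formed by joining $U'$ and $U''$ by a bridge. Suppose that $\sum_{U}\orb(U)\,\omega(U)\le1$. Extend $\omega$ to all graphs by multiplying over components. Then $\sum_F\omega(F)\le1/\tau$, where the sum is over all graphs $F$, including the null graph.
\end{lemma}

\begin{lemma}\label{lem.local}
Fix $J$. Uniformly over bridge-addable classes $\cA$, at most $(1/\tau+o(1))|\cC_n|$ graphs $G\in\cA_n$ have $\frag(G)\le J$ and a largest component that is not exceptional.
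\end{lemma}

\begin{lemma}\label{lem.dyadic}
Let $\cA$ be bridge-addable and let $t\ge1$. Then $\sum\orb(U)\le2|\cA_n|$, where the sum is over the pairs $(G,U)\in\cA_n\times\cU$ such that $t\le|U|<2t$ and $U$ is isomorphic to a lesser component of $G$.
\end{lemma}

Let us first see that these lemmas give Theorem~\ref{thm.gen}. Let $\varepsilon>0$, and let $\cG$ be the set of graphs in $\cA_n$ with no exceptional component of order at least $K$. Automorphisms preserve the core, so $\orb(U)\ge\log^2|U|$ when $U$ is not exceptional. Choose $t=2^{i_0}\ge K$ with $\sum_{i\ge i_0}2(i\log2)^{-2}\le\varepsilon$. By Lemma~\ref{lem.dyadic}, at most $\varepsilon|\cA_n|$ graphs in $\cG$ have a lesser component of order at least $t$.

Let $L$ be the number of connected graphs of order less than $t$, and let $q\ge4L/\varepsilon$ be an integer. Given such a graph $U_0$, root it, and form $U$ by joining the roots of $q$ copies in a path. The edges of this path are the only bridges whose sides have order divisible by $|U_0|$, so $\orb(U)\ge q/2$. Replacing $2q$ components $U_0$ by two components $U$ is an injective operation which stays within $\cA_n$. So by Lemma~\ref{lem.dyadic} at most $4|\cA_n|/q$ graphs in $\cA_n$ have $2q$ or more components $U_0$.

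Thus all but $2\varepsilon|\cA_n|$ of the graphs $G\in\cG$ have $\frag(G)\le2qLt$. Lemma~\ref{lem.local} now gives $|\cG|\le2\varepsilon|\cA_n|+(1/\tau+o(1))|\cC_n|$, and the theorem follows.
\medskip

For Lemma~\ref{lem.compare} we need some classical facts; see~\cite{otter} or~\cite[Section VII.5]{fs}. Let $g$ and $f$ be the ordinary generating functions of rooted and unrooted trees. Their radius of convergence $\rho$ satisfies $0.338<\rho<0.339$ and $g(\rho)=1$, and for $0\le y\le\rho$
\begin{equation}\label{eqn.otter}
 g(y)=y\exp\sum_{j\ge1}\frac{g(y^j)}j,\qquad f(y)=g(y)-\tfrac12g(y)^2+\tfrac12g(y^2).
\end{equation}
The limit in~\eqref{eqn.tau} is given~\cite{ps,bdk} by
\begin{equation}\label{eqn.tauformula}
 1/\tau=\exp\sum_{k\ge1}f(\rho^k)/k.
\end{equation}
Put $b(y)=\sum_{j\ge2}g(y^j)/j$, so that $\rho=e^{-1-b(\rho)}$. Comparison with plane trees gives $g'(y)\le(1-4y)^{-1/2}$ for $0\le y<\frac14$, and hence
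\begin{equation}\label{eqn.b}
 b'(\rho)=\sum_{j\ge2}\rho^{j-1}g'(\rho^j)\le1.37\rho+1.09\frac{\rho^2}{1-\rho}<0.66.
\end{equation}

\begin{proofof}{Lemma~\ref{lem.compare}}
Give each rooted graph the weight of its underlying graph, and let $Y_k=\sum_{T\in\cU^\bullet}\omega(T)^k$. The main task is to show that
\begin{equation}\label{eqn.Yk}
 Y_k\le g(\rho^k)\quad\mbox{for each }k\ge1.
\end{equation}
Suppose that this is known. For $U\in\cU$, let $q(U)$ count the orbits of bridges that are not reversed by any automorphism. Then $q(U)\le\orb(U)-1$, by Otter's argument applied to the tree of pieces. Indeed, sending each non-central bridge to its end piece further from the centre is injective on orbits and misses the central pieces; and if there is a central bridge which is not reversed, then the two central pieces lie in different orbits.

A graph together with an orbit of unreversed bridges corresponds to an unordered pair of distinct members of $\cU^\bullet$. Hence
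\[
 \sum_{U\in\cU}\omega(U)^k\le\sum_{U\in\cU}(\orb(U)-q(U))\,\omega(U)^k\le Y_k-\tfrac12(Y_k^2-Y_{2k})\le f(\rho^k).
\]
The last step uses~\eqref{eqn.otter}, \eqref{eqn.Yk} and the fact that $y-y^2/2$ increases on $[0,1]$. Since $\sum_F\omega(F)=\exp\sum_k\frac1k\sum_U\omega(U)^k$, the lemma then follows from~\eqref{eqn.tauformula}.
\medskip

We turn to~\eqref{eqn.Yk}. The case $k=1$ is the hypothesis. For $T\in\cU^\bullet$ and a finite multiset $M$ from $\cU^\bullet$, form $T+M$ by joining the root of $T$ to the root of each member of $M$, keeping the root of $T$. Let $\omega(M)$ be the product of the weights of the members of $M$, so that $\omega(T+M)\ge\omega(T)\omega(M)$. Each rooted connected graph is uniquely of the form $B+M$, where no bridge of $B$ meets the root.

Let $a=\max\omega$, so that $Y_k\le a^{k-1}$. If $a\le0.13$ then~\eqref{eqn.Yk} holds, because $g(\rho^2)>\rho^2+\rho^4+2\rho^6>0.13$ and $\rho^k>0.13^{k-1}$ for $k\ge3$. So assume that $a>0.13$.

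Choose $T_0\in\cU^\bullet$ of weight $a$. As the bridges form a forest, we may take its root to meet at most one bridge. Map rooted trees into $\cU^\bullet$ recursively, sending a tree to $T_0+M$, where $M$ consists of the images of the subtrees at the root. This map is injective, so $Y_k\ge g(a^k)$. In particular $a\le\rho$. Put
\[
 E_k=\sum_M\omega(M)^k=\exp\sum_{j\ge1}Y_{jk}/j,\qquad x=Y_1/E_1,\qquad\theta=1-x.
\]
Since $Y_1e^{-Y_1}\le e^{-1}$, we have
\begin{equation}\label{eqn.x}
 x\le e^{-1-b(a)}<0.368.
\end{equation}
We shall prove that
\begin{equation}\label{eqn.YE}
 Y_k\le\rho^kE_k\quad\mbox{for each }k\ge2.
\end{equation}

Let $\cK=\{T\in\cU^\bullet:\omega(T)>0\}$. Let $M_k$ be a random multiset from $\cK$ with $\pr(M_k=M)=\omega(M)^k/E_k$. Its multiplicities are independent, and that of $T$ is at least $j$ with probability $\omega(T)^{kj}$. So $M_k$ is distributed as the intersection of $k$ independent copies of $M_1$. It follows that, for non-negative increasing functions $\phi_1,\dots,\phi_k$ on multisets,
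\begin{equation}\label{eqn.min}
 \E\prod_{i=1}^k\phi_i(M_k)\le\prod_{i=1}^k\E\,\phi_i(M_1).
\end{equation}

First consider the graphs $T_0+M$ with $M$ from $\cK$. Write $\omega(T_0+M)=(a+\psi(M))\,\omega(M)$. Then $\psi$ is increasing and $\psi(\emptyset)=0$. Let $\delta_1=\E\,\psi(M_1)$, and note that $\pr(M_1\ne\emptyset)=1-1/E_1\le\theta$. Apply~\eqref{eqn.min} with $j$ functions equal to $\psi$ and the rest equal to the indicator of being non-empty. This gives $\E[\psi(M_k)^j]\le\delta_1^j\theta^{k-j}$ for $1\le j\le k$. So the contribution of these graphs to $Y_k/E_k$ is
\[
 \E[(a+\psi(M_k))^k]\le a^k+(\delta_1+a\theta)^k-(a\theta)^k.
\]

Let the remaining rooted graphs have total weight $\delta_2E_1$, so that $x=a+\delta_1+\delta_2$. Obtain $\cK'$ from $\cK$ by omitting the side that hangs from the root of $T_0$, if there is one. Define $E_k'$ using multisets from $\cK'$; then $E_k'\le E_k$ and $E_1'\ge(1-a)E_1$. The remaining graphs split into disjoint families $\{B+M:M\mbox{ from }\cK'\}$. For a family of total weight $y$, apply~\eqref{eqn.min}, with $\cK'$ in place of $\cK$, to the increasing function $\omega(B+M)/\omega(M)$. We find that the $k$th powers of its weights sum to at most $E_k'(y/E_1')^k$. Summing over the families,
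\[
 \frac{Y_k}{E_k}\le a^k+(\delta_1+a\theta)^k-(a\theta)^k+\Big(\frac{\delta_2}{1-a}\Big)^k.
\]
For $k\ge2$ the function $y^{k/2}$ is convex and vanishes at $0$. As $a\theta\le a$, the right side is therefore at most $Q^{k/2}$, where
\[
 Q=a^2+2a\theta\delta_1+\delta_1^2+\frac{\delta_2^2}{(1-a)^2}.
\]
Now $\delta_2/(1-a)^2\le0.238/0.66^2<\theta$, so the last term is at most $\delta_2^2+2a\theta\delta_2$. Thus
\begin{equation}\label{eqn.Q}
 Q\le a^2+2a\theta(x-a)+(x-a)^2=x^2-2ax(x-a).
\end{equation}

To obtain~\eqref{eqn.YE} we check that $Q\le\rho^2$, and we may assume that $x>\rho$. The right side of~\eqref{eqn.Q} is increasing in $x$ and convex in $a$. At $x=0.368$ it is less than $0.113<\rho^2$ for both $a=0.13$ and $a=0.2$. This deals with $a\le0.2$. If $a>0.2$, then by~\eqref{eqn.b} and~\eqref{eqn.x}
\[
 x-\rho\le x\log(x/\rho)\le x\,(b(\rho)-b(a))\le(\rho-a)/4.
\]
So $x-a\ge5(x-\rho)$, and $x^2-\rho^2\le2x(x-\rho)\le2ax(x-a)$. This proves~\eqref{eqn.YE}.

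Finally, let $\Delta=\sum_{k\ge2}\max\{Y_k-g(\rho^k),0\}$, which is finite. If $k\ge2$ and $Y_k>g(\rho^k)$, then~\eqref{eqn.otter} and~\eqref{eqn.YE} give
\[
 Y_k-g(\rho^k)\le Y_k\log\frac{Y_k}{g(\rho^k)}\le Y_k\sum_{j\ge1}\frac{Y_{jk}-g(\rho^{jk})}j\le\rho^{k-1}\Delta.
\]
Hence $\Delta\le\Delta\rho/(1-\rho)$. So $\Delta=0$, and~\eqref{eqn.Yk} holds.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem.local}}
Fix $\varepsilon,\eta>0$ and let $s=\lceil\log^2n\rceil$. We describe a random procedure that adds bridges to each graph counted in the lemma. We then bound the total probability with which any one connected graph is produced. All $o(1)$ terms depend only on $J$, $\varepsilon$ and $\eta$.
\smallskip

\emph{Strategies.} A \emph{move} for $U\in\cU$ is a pair $(T,T')$ of one of two kinds. Either $T\in\cU^\bullet$ and $T'$ is formed by joining $U$ to $T$ by a bridge, keeping the root of $T$; or $T=\emptyset$ and $T'$ is a rooting of $U$. Let $\Sigma$ be the set of non-negative vectors $\alpha=(\alpha_T:T\in\cU^\bullet)$ with sum at most $1$, and put $\alpha_\emptyset=1$. In the product topology, $\Sigma$ is compact and metrisable. A \emph{strategy} $S$ is a choice of a move $(T_U,T'_U)$ for each $U\in\cU$ with $|U|\le J$. Let $V_S$ be the open set of those $\alpha\in\Sigma$ for which each $\alpha_{T_U}$ is positive and
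\begin{equation}\label{eqn.cost}
 \sum_{F:\,|F|\le J}\ \prod_{U}\frac{\alpha_{T'_U}}{\alpha_{T_U}}<\frac1\tau+\varepsilon,
\end{equation}
where the product is over the components of $F$, with multiplicity.

We claim that the sets $V_S$ cover $\Sigma$. Given $\alpha$, let $z(U)$ be the infimum of $\alpha_{T'}/\alpha_T$ over the moves for $U$ with $\alpha_T>0$. Let $\omega(U)$ be the maximum, over all ways of deleting a set of bridges from $U$, of the product of $z$ over the resulting components. Then $\omega\ge z$, and $\omega$ is supermultiplicative as in Lemma~\ref{lem.compare}. Every move for $U$ satisfies $\alpha_{T'}\ge z(U)\alpha_T$. Building a rooted graph $T$ from such components one at a time, starting at the root, we see that $\alpha_T\ge\omega(T)$. So Lemma~\ref{lem.compare} applies, and moves close enough to the infima satisfy~\eqref{eqn.cost}. This proves the claim.

We can therefore fix finitely many strategies $S$, and continuous functions $p_S\ge0$ on $\Sigma$ with sum $1$, such that $p_S$ has closed support inside $V_S$. There is $\beta>0$ such that, for each of these $S$, all the denominators in~\eqref{eqn.cost} are at least $2\beta$ on the support of $p_S$.
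\smallskip

\emph{Sites.} Let $X$ be connected, with $2s<|X|\le n$, and let $B$ be its $s$-core. Call the maximal sides of order at most $s$ \emph{branches}. They are disjoint, and each is joined to a vertex of $B$. For $v\in B$, let $W_v$ consist of $v$ and its branches, rooted at $v$.

Fix a total order on $\cU^\bullet$ in which graphs with more vertices are greater. In each orbit $O$ of the automorphism group of $B$, choose a vertex $v$ with $W_v$ greatest, and write $W_O=W_v$. A \emph{site} of $X$ is a pair consisting of such an orbit $O$ and a vertex orbit of the rooted graph $W_O$. The root of $W_O$ has \emph{mass} $1$, and a site in a branch of order $m$ has mass $e^{-\eta m}$.

A site has \emph{type} $T\in\cU^\bullet$ if its vertices are roots of sides that lie within branches and are isomorphic to $T$. A site has at most one such type. In addition we say that every site has type $\emptyset$. Let $N_T(X)$ be the total mass of the sites of type $T$, let $N=N_\emptyset$, and let $\alpha_T(X)=N_T(X)/N(X)$. Then $\alpha(X)\in\Sigma$ and $N(X)\ge\orb(B)$.

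To apply a move $(T,T')$ at a site of type $T$, take one vertex of the site and replace the side $T$ rooted there by $T'$. If $T=\emptyset$, instead join that vertex to the root of $T'$. Call a site \emph{unsafe} if it lies in a branch of order greater than $s-J$. The unsafe sites have total mass at most $ne^{-\eta(s-J)}=o(1)$.

Suppose that $X'$ arises from a move for $U$ at a safe site in the orbit $O$, where $|U|\le J$. We make three observations.
\begin{enumerate}
\item[(i)] The $s$-core of $X'$ is still $B$. Moreover, the chosen vertex $v$ is now the only vertex of $O$ for which $W_v$ has maximum order.
\item[(ii)] We have $|N_T(X')-N_T(X)|\le1/\eta$ for each $T$, including $\emptyset$. This is because at most one isomorphism type of branch disappears from $W_O$, at most one appears, and the sites in a branch of order $m$ have total mass at most $me^{-\eta m}\le1/\eta$.
\item[(iii)] The root of the new side $T'$ gives a site of $X'$ of type $T'$, with at least $e^{-\eta J}$ times the mass of the site used. Given the move, the graph $X'$ and this new site determine $X$ and the site used, up to isomorphism. Indeed, by~(i) the orbit $O$ determines $v$, and undoing the move at any two vertices in one orbit of $W_v$ gives isomorphic results.
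\end{enumerate}

\emph{The procedure.} Let $G$ be a graph counted in the lemma. Let $X_0$ be its largest component, and let $F$ be the rest of $G$. List the components of $F$ as $U_1,\dots,U_j$, in an order depending only on $F$. Choose a strategy $S$ with probability $p_S(\alpha(X_0))$, and let $(T_i,T_i')$ be its move for $U_i$. For $i=1,\dots,j$, choose a site of $X_{i-1}$ of type $T_i$ with probability proportional to mass. If it is unsafe the procedure fails, and otherwise we apply the move to form $X_i$. The output $H=X_j$ lies in $\cC_n$, since $\cA$ is bridge-addable.

As $X_0$ is not exceptional, (i) gives $N(X_i)\ge\log^2(n-J)$ for large $n$. So by~(ii), throughout a run $N$ changes by a factor $1+o(1)$, and each $\alpha_T$ changes by $o(1)$, uniformly in $T$. In particular each $\alpha_{T_i}$ stays at least $\beta$, and the procedure fails with probability $o(1)$.

Now fix $H$, $F$ and $S$, and sum the probabilities of all runs with these data, over all starting graphs $G$. By~(iii) such a run is specified backwards, by choosing a site of type $T_i'$ in $X_i$ for $i=j,\dots,1$. If this site has mass $\mu$, then step $i$ had probability at most
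\[
 \frac{e^{\eta J}\mu}{N_{T_i}(X_{i-1})}=\frac{e^{\eta J}\mu}{(\alpha_{T_i}(H)+o(1))N(H)}.
\]
The available sites have total mass at most $(\alpha_{T_i'}(H)+o(1))N(H)$. Also $p_S(\alpha(X_0))=p_S(\alpha(H))+o(1)$, by uniform continuity. Hence the sum is at most
\[
 e^{\eta J^2}p_S(\alpha(H))\prod_{i=1}^j\frac{\alpha_{T_i'}(H)}{\alpha_{T_i}(H)}+o(1),
\]
where the first term is read as $0$ if $p_S(\alpha(H))=0$.

Sum over the finitely many $F$ and $S$, and use~\eqref{eqn.cost}. Each $H\in\cC_n$ receives total probability at most $e^{\eta J^2}(1/\tau+\varepsilon)+o(1)$, while each $G$ sends out probability $1-o(1)$. Since $\varepsilon$ and $\eta$ are arbitrary, the lemma follows.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem.dyadic}}
In a connected graph $X$, consider sequences $X=P_0\supset P_1\supset\dots\supset P_j$ of the following kind. Each $P_i$ has a \emph{top} piece, and its \emph{children} are the components left when that piece is removed; these are sides of $X$. The top piece of $P_0$ is arbitrary. Each $P_{i+1}$ is a child of $P_i$, and its top piece is the one containing its root.

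Call a side $U$ \emph{special} if there is such a sequence with $P_j=U$ in which, for each $i<j$, $P_{i+1}$ is the strictly largest child of $P_i$ and $|P_i|\ge2|U|$. In particular $|U|\le|X|/2$.

Every side $D\supseteq U$ with $|D|\le|X|/2$ occurs in this sequence. For let $P_i$ be the last term not contained in $D$. If $P_{i+1}\ne D$, then the top piece of $P_i$ lies in $D$. So some child of $P_i$ contains $X-D$, and this child is larger than $P_{i+1}$, a contradiction.

It follows that distinct special sides with orders in $[t,2t)$ are not nested, and so they are disjoint. Suppose that there are three of them. Then there is a piece whose removal leaves them in distinct components $D_1,D_2,D_3$, where we take $D_3$ to be smallest. The side $D_3$ occurs as some $P_{i+1}$ in the sequence for the third special side. But at least one of $D_1$ and $D_2$ is also a child of $P_i$, a contradiction. So there are at most two.

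Now take a pair $(G,U)$ as in the lemma and a rooting of $U$. Let $X$ be a largest component of $G-U$. Start from $P_0=X$, and pass to a largest child for as long as there is a child of order at least $|U|$. Then join the root of $U$ to the current top piece. The resulting graph $G'\in\cA_n$ has a unique largest component, in which $U$ is a special side. The graph $G'$ and this side determine $G$ and the rooted graph $U$, so each $G'$ arises at most twice.
\end{proofof}

\section{Proofs of Theorems~\ref{thm.minor} and~\ref{thm.dec}}\label{sec.minor}

One further lemma is needed.

\begin{lemma}\label{lem.rare}
Fix $h$. Let $\cD$ be a set of connected $u$-vertex graphs with no $K_h$ minor, closed under the operation of deleting edges and then adding bridges until the graph is connected. Then the number of exceptional graphs in $\cD$ is $o(1)\,|\cD|$ as $u\to\infty$, uniformly in $\cD$.
\end{lemma}

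To deduce the two theorems, let $0<\varepsilon\le\frac12$. For a graph $G_0$ on $n-u$ vertices, let $\cD(G_0)$ be the set of connected $u$-vertex graphs whose disjoint union with $G_0$ lies in $\cA$. In the setting of Theorem~\ref{thm.minor}, Lemma~\ref{lem.rare} applies to $\cD(G_0)$. In that of Theorem~\ref{thm.dec}, $\cD(G_0)$ is empty or equals $\cC_u$. In either case we may choose $K=2^{i_0}$ so that at most a proportion $\varepsilon$ of $\cD(G_0)$ is exceptional whenever $u\ge K$, and so that $\sum_{i\ge i_0}4(i\log2)^{-2}\le1$.

Consider the pairs $(G,U)\in\cA_n\times\cU$ in which $|U|\ge K$ and $U$ is isomorphic to a component of $G$. Group them according to $G_0=G-U$, which determines whether $U$ is lesser. In each group the average of $\orb(U)$ is at least $\frac12\log^2|U|$. So by Lemma~\ref{lem.dyadic} there are at most $|\cA_n|$ pairs with $U$ lesser, and hence at most $2|\cA_n|$ pairs in all. At most $2\varepsilon|\cA_n|$ of them have $U$ exceptional. By Theorem~\ref{thm.gen},
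\[
 \pr(R_n\mbox{ is connected})\ge(1-2\varepsilon)\tau-o(1),
\]
as required.
\medskip

The proof of Lemma~\ref{lem.rare} uses three known facts. There is a constant $c=c(h)\ge1$ such that each $m$-vertex graph with no $K_h$ minor has the following properties.
\begin{enumerate}
\item[(a)] It has at most $cm$ edges~\cite{mader}.
\item[(b)] For each $r\ge1$, we can delete at most $cm/\sqrt r$ vertices and leave components of order at most $r$. This follows from the separator theorem of~\cite{ast} by the recursion in~\cite{lt}.
\item[(c)] For each non-empty vertex set $Z$, the vertices outside $Z$ have at most $c|Z|$ distinct neighbourhoods in $Z$; see~\cite{rss}.
\end{enumerate}

\begin{proofof}{Lemma~\ref{lem.rare}}
In an exceptional graph we shall find a part of the edge set that can be recovered cheaply from the rest. We then delete these edges and reconnect the graph in many different ways.

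Let $u$ be large. Let $X\in\cD$ have an $s$-core $B$ with $\orb(B)<\log^2u$, where $\log^2u\le s\le2\log^2u$. Define branches and the graphs $W_v$ as in the proof of Lemma~\ref{lem.local}.

By \emph{beads} we mean disjoint connected rooted induced subgraphs of $X$ in which only the roots have outside neighbours. Given some beads, let $X^-$ be the rest of $X$. Let $\partial$ be the set of vertices of $X^-$ with a neighbour in a bead, and let $d=|\partial|$. We shall find a list of beads and a number $w\in\{s,8s^3\}$ with the following property.
\begin{enumerate}
\item[$(*)$] We have $d\ge1$, and there are at least $8wsd$ beads, each of order at most $w$. Given $s$, $w$ and $d$, the graph $X$ is determined by the list of beads, one positive integer $j\le u$, and the graph $X^-$ with a list of at most $2d+1$ marked vertices which starts with $\partial$.
\end{enumerate}

\emph{Finding the beads.} If $|W_v|>8s^3$ for some $v\in B$, then $v$ has at least $8s^2$ branches. Take these as the beads, with $w=s$ and $\partial=\{v\}$. Then $(*)$ holds.

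Otherwise let $w=8s^3$, $\lambda=8ws$ and $m=|B|\ge u/w$. Our beads will be the graphs $W_y$ for $y$ in a set $Y\subset V(B)$, so that $\partial$ is the neighbourhood $\Gamma(Y)$ of $Y$ in $B$. We require that $|Y|\ge\lambda|\partial|$. We also require a set $\partial'$ and a component $C'$ of $B-\partial'$, both disjoint from $Y$, such that $B[Y]$ consists of $j$ disjoint copies of $C'$. Each copy must be joined to $\partial$ as $C'$ is joined to $\partial'$, under one fixed bijection $\partial\to\partial'$.

These requirements imply $(*)$. To see this, mark $\partial$, $\partial'$ and one vertex of $C'$. The vertices of $X^-$ outside $B$ are exactly those lying in a connected set of at most $s$ vertices which avoids $\partial$ and has exactly one edge of $X^-$ leaving it. So the marked graph determines $B-Y$, and then $C'$. Fix in advance an ordering of the vertices for each isomorphism type of marked graph, and list the beads copy by copy in the order that this gives to $C'$. Then $X$ can be rebuilt.

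To find $Y$, apply~(b) to $B$ with $r=\lambda^{10}$. Let $Z$ consist of the deleted vertices together with all orbits of $B$ of size less than $\sqrt u$. Then
\[
 |Z|\le cm/\lambda^5+s\sqrt u\le2cm/\lambda^5.
\]
Suppose first that some component $C$ of $B-Z$ has $|C|\ge\lambda|\Gamma(C)|$, and let $Y=V(C)$. A uniformly random automorphism $\sigma$ of $B$ sends any given vertex into $Y$ with probability at most $\lambda^{10}/\sqrt u$. Since $|Y\cup\partial|\le2\lambda^{10}$, some $\sigma$ satisfies $\sigma(Y\cup\partial)\cap Y=\emptyset$. Take $C'=\sigma(C)$, $\partial'=\sigma(\partial)$ and $j=1$.

Suppose now that there is no such component, and let $B-Z$ have $p$ components. Contracting each of them and using~(a),
\[
 m/2\le\sum_C|C|\le\lambda\sum_C|\Gamma(C)|\le c\lambda(|Z|+p).
\]
Hence $p\ge m/(3c\lambda)$, and so at least $m/(6c\lambda)$ components have order at most $6c\lambda$. By~(c) for the contracted graph, at least $\lambda^4/(12c^3)$ of these have the same neighbourhood $\partial$. Here $|\partial|<h$, since $K_{h,h}$ has a $K_h$ minor.

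The vertices in these components have degree less than $6c\lambda+h$ in $B$, while the vertices in $\partial$ have degree greater than this. So these components are also components of the subgraph of $B$ induced by the vertices of degree less than $6c\lambda+h$. If two of them meet the same orbit, then an automorphism of $B$ maps one onto the other, and therefore permutes $\partial$. Thus they fall into at most $s\,h!$ classes under isomorphisms that fix $\partial$ pointwise. Some class has more than $\lambda h+1$ members. Let $C'$ be one member, let $Y$ be the union of the others, and let $\partial'=\partial$. We have now established $(*)$ in all cases.
\smallskip

\emph{Reconnecting the beads.} Fix $s$, $w$ and $d$, and let $\cX$ be the set of exceptional graphs in $\cD$ for which we obtained these values. Given $X\in\cX$, delete every edge that leaves a bead. Cut the list of beads into $k=sd$ consecutive groups, with $8w$ beads in each group but the last. Within each group, join consecutive roots. For each $i<k$ choose $t_i\in\{1,\dots,4w\}$, and join the $t_i$th root of group $i$ to the first root of group $i+1$. Call the result the \emph{comb}. Finally, join the first root of the comb to one vertex of $\partial$ in each component of $X^-$. Each of the $(4w)^{k-1}$ choices gives a graph $X'\in\cD$.

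Conversely, suppose that we are given $X'$, the integer $j$, the marked vertices, and the first and last roots. For each $X'$ there are at most $u^{2d+4}\le u^{6d}$ possibilities for these data. Deleting the edges between the first root and $\partial$ separates the comb from $X^-$. The comb has a unique path from its first root to its last. Removing this path leaves $k-1$ \emph{tails}, each consisting of at least $4w$ beads, and other components of order less than $w$. The places where the tails are attached reveal the $t_i$.

The sides of the comb that lie within a tail and have order at least $w$ are final segments of its beads. The smallest of them has fewer than $2w$ vertices and contains the last root of the tail. So there are at most $(2w)^{k-1}$ possibilities for the last roots of the tails. These determine all the roots, hence the list of beads, and hence $X$ by $(*)$. Therefore
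\[
 |\cX|\,(4w)^{k-1}\le|\cD|\,u^{6d}(2w)^{k-1},
\]
that is, $|\cX|\le2(u^62^{-s})^d|\cD|$. Summing over $d\ge1$, the two values of $w$, and $s\ge\log^2u$ completes the proof.
\end{proofof}

\section{Proof of Theorem~\ref{thm.frag}}\label{sec.frag}

It is observed in~\cite{unl} that two long cycles can be joined in only one way, which makes $\E[\frag(R_n)]$ large for one value of $n$. To repeat this effect infinitely often in a single class, we need families of symmetric graphs that outnumber everything built earlier.

For a set $\cB$ of connected bridgeless graphs with $K_1\in\cB$, let $\cA(\cB)$ be the class of graphs whose pieces all lie in $\cB$. It is decomposable and bridge-alterable, and it contains all forests.

Suppose that $\cB$ is finite. A rooted connected graph in $\cA(\cB)$ is specified by a plane spanning tree, the set of tree edges that are bridges, and the edges inside each piece. So there is $\gamma\ge1$ such that, for each $j$, the class has at most $\gamma^j$ graphs and at most $\gamma^j$ rooted connected graphs of order $j$. Fix $r\ge2$ with $2^{(r-1)/2}/r>4\gamma^2$.

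For $p\ge3$ let $m=pr$, and consider the following graphs on $\mathbb Z_p\times\{1,\dots,r\}$. Each layer $\mathbb Z_p\times\{i\}$ induces the natural $p$-cycle. For each $i<j$ choose a non-empty set $S_{ij}\subseteq\mathbb Z_p$, and join $(x,i)$ to $(x+y,j)$ for all $x\in\mathbb Z_p$ and $y\in S_{ij}$. These graphs are connected and bridgeless, and have at most $r$ orbits. Let $\cD$ be the set of their isomorphism types. A labelling of this form is determined by the layer of each vertex and by one of $2p$ labellings of each layer. Thus
\[
 |\cD|\ge\frac{(2^p-1)^{\binom r2}}{r^m(2p)^r}\ge4(2\gamma)^{2m}
\]
when $p$ is large, by the choice of $r$. Take $p$ so large that also $\xi(2m)\ge2(r^2+2)$ and $m$ exceeds the order of each graph in $\cB$.

Now count the graphs of order $n=2m$ in $\cA(\cB\cup\cD)$. At most $\gamma^{2m}$ have no piece in $\cD$. A graph with exactly one piece in $\cD$ is specified by that piece, the rooted graphs hanging at its $m$ vertices, and the remaining components. So there are at most $|\cD|\binom{2m}m\gamma^{2m}$ of these. Together these two kinds number at most
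\[
 2|\cD|(2\gamma)^{2m}\le P,\qquad\mbox{where }P=\binom{|\cD|+1}2.
\]
Among the graphs with two pieces in $\cD$, exactly $P$ are disconnected, and each of these has $\frag=m$. At most $r^2P$ are connected. Hence
\begin{equation}\label{eqn.frag}
 \E[\frag(R_n)]\ge\frac m{r^2+2}\ge\frac n{\xi(n)}.
\end{equation}

Start from $\cB=\{K_1\}$ and repeat this step, each time replacing $\cB$ by $\cB\cup\cD$ and taking the new $m$ larger than the previous $n$. Later steps do not change the graphs of order $n$. So the union of the classes satisfies~\eqref{eqn.frag} for infinitely many $n$, and the theorem is proved.

\section{Concluding Remarks}\label{sec.concl}

There are only $\exp(O(n\log^2n))$ exceptional graphs of order $n$. To see this, note that a permutation group of degree at most $n$ has a subgroup with the same orbits that is generated by $O(\log n)$ elements. Indeed, given any subgroup, a random element of the group fails to preserve each incomplete orbit with probability at least $\frac12$. So a suitable new generator reduces the number of incomplete orbits by at least a quarter. The core is determined by these generators and the neighbourhood of one vertex in each orbit, and the branches take $O(n\log^2n)$ bits to describe. Thus by Theorem~\ref{thm.dec}, Conjecture~\ref{conj.tau} also holds whenever
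\[
 \frac{\log|\cC_n|}{n\log^2n}\to\infty.
\]

The remaining cases of that conjecture contain a problem about permutation groups. Suppose that the number of connected vertex-transitive graphs of order $m$ were not bounded exponentially in $m$. We could then use these graphs as the families $\cD$ in Section~\ref{sec.frag}, with $r=1$, and the probability of being connected would tend to $\frac12<\tau$ along a subsequence. So Conjecture~\ref{conj.tau} implies such an exponential bound. The bound does follow from the recent preprint of Su and Xia~\cite{sx}, which shows that almost all vertex-transitive graphs are Cayley graphs. A natural next step would be an exponential bound for graphs with any fixed number of orbits.

Finally, the excluded minor in Theorem~\ref{thm.minor} was used only in Lemma~\ref{lem.rare}, and we suspect that it is not needed.

\begin{conjecture}
The inequality~\eqref{eqn.main} holds for every bridge-addable class that is closed under deleting edges.
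\end{conjecture}

\end{document}
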